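\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\title{A short proof of acylindrical hyperbolicity \\ for orthogonal forms of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{btheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cod}{\mathrm{cod}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\maketitle

\begin{abstract}
Caprace and Hume proved that the orthogonal form of a Kac--Moody group of irreducible, non-spherical, non-affine type over any field is acylindrically hyperbolic. We give a short combinatorial proof. From the Weyl distance of a building we define a hyperbolic graph on its chambers, and we find a loxodromic WPD element by counting walls. The one non-standard fact needed about the Weyl group is proved by linear algebra.
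\end{abstract}

\section{Introduction}

A group is \textbf{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}. Such groups have many quotients: in particular they are SQ-universal \cite{DGO}. Caprace and Hume found a family of examples in Kac--Moody theory, which includes connected topological groups. The purpose of this note is to give a simpler proof of their theorem.

\begin{btheorem}[Caprace--Hume \cite{CH}]
For every field $F$ and every generalised Cartan matrix $A$ of irreducible, non-spherical, non-affine type, the orthogonal form $\K_A(F)$ of the Kac--Moody group $\G_A(F)$ is acylindrically hyperbolic.
\end{btheorem}

The type of $A$ means that of its Weyl group, as in the proof in \cite{CH}. If `affine' is instead read in the sense of Kac, some $2\times 2$ matrices are admitted as well; Remark~\ref{rem:rank2} covers these.

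The original proof, which is the only one we know of, takes place in the CAT(0) realisation of the building. It produces a strongly contracting isometry with a regular axis, using the rank one isometries of Caprace--Fujiwara \cite{CF}, results on cube complexes \cite{CS}, the Grid Lemma and other results on parabolic closures \cite{CM}, and straight elements \cite{Marquis}. A series of limiting arguments shows that this isometry is weakly properly discontinuous. Finally, a hyperbolic space is supplied by the projection complexes of \cite{BBF}.

We replace each of these steps by a direct argument about galleries or roots. Apart from standard facts on Coxeter groups, buildings and Kac--Moody groups, listed where they are needed, we quote only Osin's characterisation of acylindrical hyperbolicity (Theorem~\ref{thm:Osin}). No result of \cite{CH} is assumed.

\subsection{Intermediate results}

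Throughout, $(W,S)$ is a Coxeter system with $S$ finite. Two distinct walls of $W$ are \textbf{strongly separated} if they do not cross and no wall crosses both. This notion is due to Behrstock--Charney \cite{BC} in the cubical setting.

\begin{theorem}\label{thm:walls}
If $(W,S)$ is irreducible, non-spherical and non-affine, then it has two strongly separated walls.
\end{theorem}

This statement is known: it is derived from \cite{CS} and \cite{CM} in \cite[\S 5.1]{CH}. We prove it from scratch by minimising the dimension of a vector space. The last computation in our proof plays the role of the results on grids of walls in \cite{Caprace, CM}.

Call $u\in W$ \textbf{short} if no two of the walls separating $1$ from $u$ are strongly separated. Given a building $X$ of type $(W,S)$ with Weyl distance $\delta$, let $Y$ be the graph whose vertices are the chambers of $X$, with an edge between distinct chambers $x$ and $y$ whenever $\delta(x,y)$ is short.

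\begin{theorem}\label{thm:hyp}
For every building $X$, the graph $Y$ is connected and hyperbolic.
\end{theorem}

The model for $Y$, and for the proof, is Hagen's contact graph of a CAT(0) cube complex \cite{Hagen}, together with Genevois' description of its metric by strongly separated hyperplanes \cite{Gen1, Gen2}. For the Coxeter group itself, contracting elements and hyperbolic models are obtained from walls in \cite{CG, CCT}. In a thick building the walls of an apartment do not in general extend to a wall structure on the whole space, so we work through retractions onto apartments. Retractions are used for a similar transfer in \cite[\S 5]{CF}.

\begin{theorem}\label{thm:WPD}
Suppose that $W$ has two strongly separated walls, and let a group $G$ act by type-preserving automorphisms on a building $X$ of type $(W,S)$. Let $c$ be a chamber with finite stabiliser such that $\{\delta(c,gc)\mid g\in G\}$ contains a finite index subgroup of $W$.

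Then some element of $G$ is loxodromic and WPD on $Y$. If $W$ is not virtually cyclic, then $G$ is acylindrically hyperbolic.
\end{theorem}

Theorems~\ref{thm:walls} and~\ref{thm:WPD} together also recover the general criterion \cite[Theorem~1.3]{CH}. As in \cite{CH}, the WPD property comes from forcing geodesics through a chamber with finite stabiliser. For cubical relatives of Theorem~\ref{thm:WPD}, see \cite{ChM, Gen1}.

\subsection*{Plan of the paper}
Section~\ref{sec:forms} recalls the definition of orthogonal forms. Theorems~\ref{thm:walls}, \ref{thm:hyp} and~\ref{thm:WPD} are proved in Sections~\ref{sec:walls}, \ref{sec:graph} and~\ref{sec:WPD}, in that order. The Main Theorem is deduced in Section~\ref{sec:appl}.

\section{Orthogonal forms}\label{sec:forms}

Let $A$ be a generalised Cartan matrix of size $n$. As in \cite{CH}, $\G=\G_A(F)$ denotes the value on $F$ of the simply connected Tits functor \cite{Tits}. It is generated by a torus $T\cong (F^\times)^n$ and the images of homomorphisms $\psi_1,\dots,\psi_n\colon \mathrm{SL}_2(F)\to\G$. It has a twin BN-pair $(B^+,B^-,N)$ with $B^+\cap B^-=T$. The Coxeter generators of the Weyl group $W=N/T$ are represented by the elements
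\[
\tilde s_i=\psi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and we put $\tilde W=\langle \tilde s_1,\dots,\tilde s_n\rangle$. The sets $X^\pm=\G/B^\pm$ are buildings of type $(W,S)$, in which $\delta(gB^\pm,g'B^\pm)=u$ if and only if $g^{-1}g'\in B^\pm uB^\pm$.

The \textbf{Chevalley involution} $\omega$ is the automorphism of $\G$ which inverts $T$ and induces transpose-inverse on each $\psi_i(\mathrm{SL}_2(F))$. It exchanges $B^+$ and $B^-$. Its group of fixed points is the \textbf{orthogonal form} $\K=\K_A(F)$.

\section{Walls of Coxeter groups}\label{sec:walls}

\subsection{Roots and half-spaces}

Let $\ell$ be the word length on $W$ and let $d(u,v)=\ell(u^{-1}v)$. The group $W$ acts on the real vector space with basis $(\alpha_s)_{s\in S}$, preserving the symmetric form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The \textbf{roots} are the $W$-translates of the $\alpha_s$. A root is positive or negative according to the common sign of its coordinates. Each root $\alpha$ defines a reflection $r_\alpha\in W$, given by $r_\alpha v=v-2(\alpha,v)\alpha$, and a \textbf{half-space}
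\[
H_\alpha=\{u\in W\mid u^{-1}\alpha \text{ is positive}\}.
\]
We have $uH_\alpha=H_{u\alpha}$, $H_{-\alpha}=W\setminus H_\alpha$ and $H_{\alpha_s}=\{u\mid \ell(su)>\ell(u)\}$. The \textbf{wall} $\partial\alpha$ is the partition $\{H_\alpha,H_{-\alpha}\}$. Two walls $\partial\alpha$ and $\partial\beta$ \textbf{cross} if all four sets $H_{\pm\alpha}\cap H_{\pm\beta}$ are non-empty.

We use the following standard facts. See \cite[Ch.~3]{AB} for (W1), \cite{BH} and \cite[\S\S 4.5, 4.7]{BB} for (W2) and (W3), and \cite[Ch.~6]{Humphreys} for (W4).
\begin{itemize}
\item[(W1)] The distance $d(u,v)$ is the number of walls separating $u$ from $v$.
\item[(W2)] If $\partial\alpha$ and $\partial\beta$ cross, then $|(\alpha,\beta)|<1$.
\item[(W3)] On pairs of roots the form takes only finitely many values between $-1$ and $1$. Hence there is $\kappa\in(0,1]$ such that any two roots satisfy $(\alpha,\beta)=0$ or $|(\alpha,\beta)|\geq\kappa$.
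\item[(W4)] If $W$ is irreducible and the form is positive semi-definite, then $W$ is spherical or affine.
\end{itemize}
The next observation is immediate from the definition of crossing.
\begin{itemize}
\item[$(*)$] Let $H'\subseteq H''\subseteq H$ be half-spaces. If a wall separates two elements of $H'$ and also two elements of $W\setminus H$, then it crosses the wall of $H''$. This applies in particular to a wall which crosses the walls of $H'$ and $H$.
\end{itemize}

\subsection{Strongly separated walls}

\begin{lemma}\label{lem:far}
Let $W$ be irreducible, non-spherical and non-affine. For all roots $\beta$ and $\mu$, the function $(\beta,\cdot)$ is unbounded on the set of roots which are not orthogonal to $\mu$.
\end{lemma}

\begin{proof}
Fix $\beta$, which we may take to be positive, and start with the case $\mu=\beta$. The Gram matrix of the form is $I-P$, where $P$ is non-negative and irreducible. By (W4), the largest eigenvalue of $P$ exceeds $1$. A suitably scaled Perron--Frobenius eigenvector $v=\sum v_s\alpha_s$ therefore satisfies $v_s>0$ and $(v,\alpha_s)\leq -1$ for all $s$.

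If $\gamma$ is a positive root then $(v,\gamma)<0$, so $(\alpha_s,\gamma)\leq-\kappa$ for some $s$. The root $s\gamma=\gamma-2(\alpha_s,\gamma)\alpha_s$ is again positive, and $(v,s\gamma)\leq (v,\gamma)-2\kappa$. Iterating from $\gamma=\beta$, we see that
\[
(v,u\beta)=\sum_{s\in S} v_s\,(u^{-1}\alpha_s,\beta)
\]
is an unbounded function of $u\in W$. So $(\beta,\cdot)$ is unbounded on the roots, which is the assertion for $\mu=\beta$.

Now suppose that the assertion holds for $\mu$, and choose roots $\gamma_j$ with $(\mu,\gamma_j)\neq0$ and $|(\beta,\gamma_j)|\to\infty$. The roots $\gamma_j'=\mu-2(\mu,\gamma_j)\gamma_j$ also satisfy $|(\beta,\gamma'_j)|\to\infty$, by (W3). Since $\mu$ is in the span of $\gamma_j$ and $\gamma_j'$, a root $\nu$ with $(\nu,\mu)\neq0$ cannot be orthogonal to both. Thus the assertion holds for every such $\nu$.

The Coxeter diagram is connected and no root is orthogonal to all the $\alpha_s$. Hence every root is reached from $\beta$ in finitely many of these steps.
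\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
If two roots satisfy $|(\beta,\gamma)|>1$, then their walls are distinct and do not cross. So the half-space of one of the four roots $\pm\gamma$, $\pm r_\beta\gamma$ is properly contained in $H_\beta$. In particular, by Lemma~\ref{lem:far}, properly nested half-spaces exist.

For roots with $H_\beta\subsetneq H_\alpha$, let $U(\alpha,\beta)$ be the span of the roots whose walls cross both $\partial\alpha$ and $\partial\beta$. Choose the pair so that $U=U(\alpha,\beta)$ has minimal dimension. We show that $U=0$. By $(*)$ and minimality,
\begin{equation}\label{eq:min}
U(\alpha,\beta')=U\quad\text{whenever } H_{\beta'}\subseteq H_\beta.
\end{equation}
First take $\beta'=-r_\beta\alpha$, for which $H_{\beta'}=r_\beta H_{-\alpha}\subseteq r_\beta H_{-\beta}=H_\beta$. As $r_\beta$ exchanges $\partial\alpha$ and $\partial\beta'$, we obtain $r_\beta U=U$.

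Suppose that $U\neq 0$. Then $U$ contains a root, so Lemma~\ref{lem:far} provides a root $\gamma$, not orthogonal to $U$, with $|(\beta,\gamma)|>1/\kappa$. The four roots $\pm\gamma$, $\pm r_\beta\gamma$ all have these two properties, so we may assume that $H_\gamma\subseteq H_\beta$. This time take
\[
\beta'=-r_\gamma\beta=2(\beta,\gamma)\gamma-\beta,
\]
for which $H_{\beta'}=r_\gamma H_{-\beta}\subseteq r_\gamma H_{-\gamma}=H_\gamma\subseteq H_\beta$. If a wall $\partial\nu$ crosses $\partial\alpha$ and $\partial\beta'$, then it crosses $\partial\beta$ by $(*)$, and (W2) gives
\[
2\,|(\beta,\gamma)|\,|(\gamma,\nu)|=|(\beta,\nu)+(\beta',\nu)|<2.
\]
Hence $|(\gamma,\nu)|<\kappa$, that is, $(\gamma,\nu)=0$. By \eqref{eq:min} such roots $\nu$ span $U$. So $\gamma$ is orthogonal to $U$, a contradiction.
\end{proof}

\subsection{A periodic chain}

\begin{lemma}\label{lem:chain}
Suppose that $W$ has two strongly separated walls. Then there are half-spaces $(D_i)_{i\in\Z}$, with walls $M_i$, and an element $w\in W$ such that:
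\begin{enumerate}
\item $D_{i+1}\subsetneq D_i$ and $wD_i=D_{i+2}$ for all $i$, and the $M_i$ are pairwise strongly separated;
\item $1\in D_0\setminus D_1$;
\item $d(u,v)=\ell(u)+\ell(v)$ for all $u\notin D_{-1}$ and $v\in D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\beta\subsetneq H_\alpha$ have strongly separated walls. Put $w=r_\beta r_\alpha$, $D_{2i}=w^iH_\alpha$ and $D_{2i+1}=w^iH_\beta$. Then $D_2=r_\beta H_{-\alpha}\subsetneq r_\beta H_{-\beta}=D_1$, and $r_\beta$ maps $\{M_0,M_1\}$ to $\{M_2,M_1\}$. So the $D_i$ are nested and consecutive walls are strongly separated. Now (i) follows from $(*)$.

Choose a minimal gallery from some $a\notin D_{-1}$ to some $b\in D_2$. Each step crosses a single wall, so the gallery contains an element $z\in D_0\setminus D_1$. Let $u\notin D_{-1}$ and $v\in D_2$, and suppose that a wall $M$ separates $z$ from both $u$ and $v$. By minimality of the gallery, $a$ or $b$ lies on the same side of $M$ as $z$.

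If $a$ does, then $M$ separates $z,v\in D_0$ and also $a,u\notin D_{-1}$. So it crosses $M_{-1}$ and $M_0$, by $(*)$. If $b$ does, then $M$ separates $b,v\in D_2$ and also $z,u\notin D_1$. So it crosses $M_1$ and $M_2$. Both cases contradict (i).

Thus there is no such wall, and $d(u,v)=d(u,z)+d(z,v)$ by (W1). Replacing $D_i$ by $z^{-1}D_i$ and $w$ by $z^{-1}wz$ gives (ii) and (iii).
\end{proof}

\section{A hyperbolic graph on the chambers}\label{sec:graph}

We view a building $X$ as its set of chambers, with gallery distance $d(x,y)=\ell(\delta(x,y))$. For a chamber $m$, put $\rho_m(x)=\delta(m,x)$. This is the retraction centred at $m$, with the target apartment identified with $W$. We need three facts from \cite[Ch.~4 and~5]{AB}.
\begin{itemize}
\item[(B1)] We have $\delta(y,x)=\delta(x,y)^{-1}$. Moreover $\delta(x,z)=\delta(x,y)\delta(y,z)$ if $y$ is on a minimal gallery from $x$ to $z$, or if the lengths of the two factors add up to the length of their product.
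\item[(B2)] The map $\rho_m$ does not increase $d$, and $\ell(\rho_m(x))=d(m,x)$.
\item[(B3)] Only finitely many chambers lie on minimal galleries between two given chambers, since all these galleries lie in one apartment.
\end{itemize}

Write $d_Y$ for the metric of $Y$. The inverse of a short element is short, so $Y$ is well defined, and type-preserving automorphisms of $X$ act on it. The elements of $S$ are short, so galleries are paths in $Y$ and $Y$ is connected. Prefixes of reduced words for short elements are short. Therefore, if $xy$ is an edge of $Y$, every chamber $z$ on a minimal gallery from $x$ to $y$ satisfies $d_Y(x,z)\leq 1$.

\begin{lemma}\label{lem:bottleneck}
Let $m$ lie on a minimal gallery from $x$ to $y$. Then every path in $Y$ from $x$ to $y$ has a vertex at $d_Y$-distance at most $2$ from $m$.
\end{lemma}

\begin{proof}
We may assume that $m\neq y$. Let $s\in S$ be the type of the step of the gallery that leaves $m$. By (B1), the wall $M=\partial\alpha_s$ separates $\rho_m(x)\in H_{\alpha_s}$ from $\rho_m(y)\notin H_{\alpha_s}$.

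Replace each edge of the given path by a minimal gallery. This yields a gallery from $x$ to $y$, each chamber of which is within $d_Y$-distance $1$ of a vertex of the path. It has consecutive chambers $z,z'$ such that $u=\rho_m(z)$ is in $H_{\alpha_s}$ and $u'=\rho_m(z')$ is not. By (B2), $u$ and $u'$ are adjacent.

So $M$ is the only wall between $u$ and $u'$, and also the only wall between $1$ and $s$. A wall separating $1$ from $u$ differs from $M$, so it separates $s$ from $u'$ too, and hence it crosses $M$. It follows that $u=\delta(m,z)$ is short, whence $d_Y(m,z)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $p$ be a vertex on a geodesic of $Y$ from $x$ to $y$. Along a minimal gallery from $x$ to $y$, the function $d_Y(x,\cdot)$ changes by at most $1$ at each step. So the gallery has a chamber $m$ with $d_Y(x,m)=d_Y(x,p)$. By Lemma~\ref{lem:bottleneck}, the geodesic has a vertex $q$ with $d_Y(m,q)\leq2$. Then $d_Y(p,q)=|d_Y(x,m)-d_Y(x,q)|\leq 2$, so $d_Y(p,m)\leq4$.

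By Lemma~\ref{lem:bottleneck} again, every path from $x$ to $y$ passes within distance $6$ of $p$. In particular, geodesic triangles are uniformly slim.
\end{proof}

We have in fact verified Manning's bottleneck criterion \cite{Manning}, so $Y$ is a quasi-tree. This will not be needed.

\section{WPD elements for groups acting on buildings}\label{sec:WPD}

Let $G$ act isometrically on a hyperbolic space, and let $o$ be a point of the space. An element $h\in G$ is \textbf{loxodromic} if $j\mapsto h^jo$ is a quasi-isometric embedding of $\Z$. It is \textbf{WPD} if for every $R\geq0$ there is $j\geq1$ such that only finitely many elements of $G$ move both $o$ and $h^jo$ by at most $R$. Neither property depends on $o$.

\begin{theorem}[{Osin \cite[Theorem~1.2]{Osin}}]\label{thm:Osin}
A group is acylindrically hyperbolic if and only if it is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element.
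\end{theorem}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:WPD} and keep the notation of Lemma~\ref{lem:chain}. Define the \textbf{height} of a chamber $x$ by
\[
f(x)=\max\{i\in\Z\mid \rho_c(x)\in D_i\}.
\]
This is an integer, because only finitely many of the walls $M_i$ separate $\rho_c(x)$ from $1$. The following estimate is the key to the proof.

\begin{lemma}\label{lem:Lipschitz}
For all chambers $x$ and $y$, we have $|f(x)-f(y)|\leq 4\,d_Y(x,y)$.
\end{lemma}

\begin{proof}
It is enough to consider an edge $xy$ of $Y$. Put $a=\rho_c(x)$ and $b=\rho_c(y)$, and suppose that five of the walls $M_i$ separate $a$ from $b$. Each of them separates $1$ from exactly one of $a$ and $b$. After exchanging $x$ and $y$ if necessary, three of them separate $a$ from $\{1,b\}$.

Put $b'=a\,\delta(x,y)$. Since $\delta(x,y)$ is short, at most one $M_i$ separates $a$ from $b'$. So two of the walls $M_i$ separate $\{a,b'\}$ from $\{1,b\}$.

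Applying (B2) to $\rho_c$ and to $\rho_x$ gives
\[
d(a,b)\leq d(x,y)=d(a,b'),\qquad d(1,b')=d(\rho_x(c),\rho_x(y))\leq d(c,y)=d(1,b).
\]
Therefore
\[
d(a,b)+d(1,b')\leq d(a,b')+d(1,b).
\]
Evaluate both sides by (W1). A wall separating $\{a,b'\}$ from $\{1,b\}$ contributes $2$ on the left and $0$ on the right. A wall separating $\{a,b\}$ from $\{1,b'\}$ contributes $0$ on the left and $2$ on the right. Every other wall contributes equally to the two sides.

Walls of the first kind exist, so there is a wall of the second kind. It crosses every wall of the first kind, as the four intersections of half-spaces each contain one of $1,a,b,b'$. Hence it crosses two of the $M_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WPD}]
By hypothesis there are $k\geq1$ and $h\in G$ with $\delta(c,hc)=w^k$. We have $w^j\in D_{2j}\setminus D_{2j+1}$ for all $j\in\Z$. So Lemma~\ref{lem:chain}(iii), applied to $w^{-i}$ and $w^j$, shows that $\ell(w^{i+j})=\ell(w^i)+\ell(w^j)$ for $i,j\geq1$. By (B1) and induction, it follows that
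\[
\rho_c(h^jc)=w^{kj}\quad\text{and}\quad f(h^jc)=2kj\qquad\text{for all } j\in\Z.
\]
Lemma~\ref{lem:Lipschitz} gives $d_Y(c,h^jc)\geq |j|/2$, so $h$ is loxodromic.

Let $R\geq0$ be an integer. Put $j=2R+1$, $x=h^{-j}c$ and $y=h^jc$, and suppose that $g\in G$ moves both $x$ and $y$ by at most $R$ in $Y$. Lemma~\ref{lem:Lipschitz} gives $f(gx)\leq-2$ and $f(gy)\geq2$. In other words, $\rho_c(gx)\notin D_{-1}$ and $\rho_c(gy)\in D_2$. By (B2) and Lemma~\ref{lem:chain}(iii),
\[
d(gx,gy)\geq d(\rho_c(gx),\rho_c(gy))=d(gx,c)+d(c,gy).
\]
Thus $g^{-1}c$ lies on a minimal gallery from $x$ to $y$. By (B3) there are finitely many possibilities for $g^{-1}c$. As the stabiliser of $c$ is finite, there are finitely many possibilities for $g$. Conjugating by $h^j$ turns $(x,y)$ into $(c,h^{2j}c)$, so $h$ is WPD.

Finally, suppose that $G$ is virtually cyclic. Then $\langle h\rangle$ has finite index, so $Gc$ lies within bounded gallery distance of $\langle h\rangle c$. By (B2), $\rho_c(Gc)$ lies within bounded distance of $\langle w\rangle$. Since $\rho_c(Gc)$ contains a finite index subgroup of $W$, the group $W$ is virtually cyclic. The last assertion now follows from Theorems~\ref{thm:hyp} and~\ref{thm:Osin}.
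\end{proof}

\section{Application to orthogonal forms}\label{sec:appl}

Let $c=B^+\in X^+$. The following short computation is that of \cite[\S 6.1]{CH}.

\begin{proposition}\label{prop:K}
The group $\K$ contains $\tilde W$, and the stabiliser of $c$ in $\K$ is finite.
\end{proposition}

\begin{proof}
The matrix defining $\tilde s_i$ equals its transpose-inverse, so $\tilde s_i\in\K$. If $g\in\K\cap B^+$, then $g=\omega(g)\in B^-$, so $g\in T$ and $g=\omega(g)=g^{-1}$. The group $T\cong(F^\times)^n$ has at most $2^n$ such elements.
\end{proof}

The Main Theorem is the case $G=\K$ of the next statement, which is \cite[Corollary~1.4]{CH}.

\begin{corollary}
Let $A$ be of irreducible, non-spherical, non-affine type. Every subgroup $G\leq\K$ which contains a finite index subgroup of $\tilde W$ is acylindrically hyperbolic.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:walls}, $W$ has two strongly separated walls. It is not virtually cyclic, since an irreducible virtually cyclic Coxeter group is finite or infinite dihedral \cite[\S 8.7]{Davis}, and so is spherical or affine. On $\tilde W$, the map $g\mapsto\delta(c,gc)$ is the natural surjection onto $W$. So $\{\delta(c,gc)\mid g\in G\}$ contains a finite index subgroup of $W$. By Proposition~\ref{prop:K}, Theorem~\ref{thm:WPD} applies to the action of $G$ on $X^+$.
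\end{proof}

\begin{remark}\label{rem:rank2}
A $2\times2$ matrix with $A_{12}A_{21}>4$ is not affine in the sense of Kac, although its Weyl group is the affine group $D_\infty$. This is the only discrepancy between the two conventions, and $\K$ is acylindrically hyperbolic in this case too. No two walls of $D_\infty$ cross, so Theorem~\ref{thm:WPD} provides a loxodromic WPD element. It remains to see that $\K$ is not virtually cyclic.

Suppose that it is, and view $X^\pm$ as trees. Then $\tilde W$ has finite index in $\K$. So $\K$ has finite vertex stabilisers, and each of its orbits stays within bounded distance of the line $L=\tilde Wc$. The subgroup $\psi_1(\mathrm{SO}_2(F))\leq\K$ fixes a vertex, so $F$ is finite and the trees are locally finite.

The twinning gives a $\G$-invariant codistance $\cod$, with values in the non-negative integers, between vertices of $X^+$ and $X^-$ \cite{RT}. Moving one argument to a neighbour changes $\cod$ by $\pm1$, and if $\cod>0$ then exactly one neighbour increases it. The involution $\omega$ exchanges the two trees. Let $Z$ be the set of vertices $x$ of $X^+$ with $\cod(x,\omega x)\leq2$. A vertex $x$ of $c$ has $\cod(x,\omega x)=0$, so all its neighbours are in $Z$. Any vertex of $Z$ has at most one neighbour outside $Z$. As all valencies are at least $3$, the set $Z$ contains a ray leaving $L$.

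On the other hand, $\G$ has finitely many orbits on pairs at codistance at most $2$, by the Birkhoff decomposition. The stabiliser of such a pair is commensurable with $T$, hence finite. If $g(x,\omega x)=(y,\omega y)$, then $g^{-1}\omega(g)$ fixes $(x,\omega x)$, and this element determines $\K g$, hence $\K y$. So $Z$ is a finite union of $\K$-orbits and lies within bounded distance of $L$, a contradiction.
\end{remark}

\end{document}
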